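# The top Khovanov homology of cable links via intersection numbers on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tagami's theorems on the maximal homological degree and the top group of the Khovanov homology of torus links and cable links. The hard part of the known proof is a case analysis of isotopies of partially smoothed diagrams. We replace it by counting the intersections of a multicurve with two other multicurves on the boundary torus of the companion knot. One argument covers both even and odd numbers of strands.

## 1. Introduction

Let $KH^{i,j}$ be unreduced rational Khovanov homology, and let $i_{\max}(L)$ be the largest $i$ with $KH^i(L)\ne0$. For an oriented knot $K$, let $K(p,q)$ be its $(p,q)$-cable with all strands oriented like $K$. If $K$ is the unknot, this is the torus link $T_{p,q}$.

**Theorem** (Tagami [Ta]). *Let $K$ have a diagram $D$ with $l_+$ positive crossings, and let $k\ge1$ and $t$ be integers.*

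**(a)** *If $t\ge 2l_+$, then $i_{\max}(K(2k,2kt))=2k^2t$ and*
$$2k(k+1)t\ \le\ i_{\max}\big(K(2k+1,(2k+1)t)\big)\ \le\ 2k(k+1)t+l_+ .$$

**(b)** *If $t>2l_+$, then $\dim KH^{2k^2t}(K(2k,2kt))=\binom{2k}{k}$, and*
$$KH^{2k^2t,\;6k^2t-2r}(K(2k,2kt))\neq0\qquad(0\le r\le k).$$

**(c)** *If $t\ge1$ and $L=T_{2k+1,(2k+1)t}$, then $i_{\max}(L)=2k(k+1)t$, $\dim KH^{2k(k+1)t}(L)=\binom{2k+2}{k+1}$, and*
$$KH^{2k(k+1)t,\;6k(k+1)t+1-2r}(L)\ne0\qquad(0\le r\le k+1).$$

This comprises both main theorems of [Ta] (Theorems 1.1 and 1.3), together with its Corollary 1.2 and Proposition 1.4. Tagami writes $t=n+f$, where $f=l_+-l_-$ is the writhe of $D$. His hypotheses $n\ge l_++l_-$ and $n>l_++l_-$ are exactly $t\ge2l_+$ and $t>2l_+$.

### Previous proofs

Stošić [St] treated $T_{2k,2kt}$. He passes from $T_{p,q}$ to $T_{p,q-1}$ by smoothing $p-1$ crossings one at a time, and each step produces an auxiliary link. These links are easy to identify when $p$ divides $q$, but the induction must pass through the other values of $q$ as well. Tagami identifies them for all $q$ by sliding caps repeatedly around the cable. This leads to four types of isotopy and to signed crossing counts in four regions of the diagram. The counts are made for each parity of $p$, and are then sharpened to compute the top group.

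Related estimates for torus links and cables were proved by Ren [Re], who follows Stošić's scheme, and by Ren and Willis [RW]. The most economical version of this induction that I know is Nahm's [Na]. It uses renormalized gradings and avoids most of the counting, but it still relies on the isotopy analysis of [Ta, Figures 15–20].

Another route to vanishing bounds is to simplify the complex of the full twist in Bar-Natan's category, as in Rozansky [Ro] and Willis [Wi, Theorem 2.18]. That requires its own induction with multicones of tangle complexes.

### What is new

The new ingredients are Lemma 2 and the resulting proof of the vanishing bound, Proposition 3. We draw $K(p,q-1)$ on the boundary torus of $K$ as the embedded multicurve $K(p,q)$ with $p-1$ *negative* crossings inserted, and we smooth all these crossings at once. Every smoothing is a multicurve on the torus, so apart from trivial circles it is automatically another cable. We never determine which cable it is, because two intersection numbers give all the information needed.

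This removes the four isotopy types, the regional crossing counts, the separate inductions for the two parities, and the sharpened estimates. It needs no tangle complexes.

The final count in Section 5 is Stošić's idea, also used by Tagami. We prove it in full, for both parities at once, starting from the empty link and the unknot. Framed Khovanov homology is due to Viro [Vi], and resolving diagrams on a torus into multicurves is familiar from skein theory [FG].

Besides the definition and invariance of Khovanov homology [Kh], the only result about it that we quote is the following.

**Lee's bound** ([Le, Proposition 4.3], with the spectral sequence of [Ra]). *For an oriented link $L$, $\dim KH^i(L)$ is at least the number of sublinks $E\subseteq L$, including $\emptyset$ and $L$, with $2\operatorname{lk}(E,L\setminus E)=i$.*

Any two components of $K(p,pt)$ have linking number $t$. Taking sublinks with $\lfloor p/2\rfloor$ or $\lceil p/2\rceil$ components gives
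$$\dim KH^{2k^2t}(K(2k,2kt))\ge\binom{2k}{k},\qquad \dim KH^{2k(k+1)t}\big(K(2k+1,(2k+1)t)\big)\ge\binom{2k+2}{k+1}.\tag{1}$$

## 2. Framed gradings

Let $L$ be a framed oriented link. Let $w(L)$ be the linking number of $L$ with its push-off, which is the writhe of any blackboard-framed diagram of $L$. Regrade Khovanov homology by
$$H^{a,b}(L)=KH^{i,j}(L),\qquad a=2i-w(L),\quad b=j-3i .$$
Put $H^a=\bigoplus_bH^{a,b}$ and
$$h(L)=\max\{a: H^a(L)\neq0\}=2i_{\max}(L)-w(L).$$

A generator of the Khovanov complex is a complete smoothing whose circles are labelled $1$ or $X$. Substituting the definitions of $i$ and $j$ gives
$$a=\#\{1\text{-smoothings}\}-\#\{0\text{-smoothings}\},\qquad b=\#\{\text{labels }1\}-\#\{\text{labels }X\}-a .$$
So $H$ is an invariant of framed *unoriented* links, and the differential raises $a$ by $2$. The following facts are immediate from the definitions.

* A negative kink raises $a$ by $1$.
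* For a split $0$-framed unknot $O$, we have $H^{a,b}(L\sqcup O)=H^{a,b-1}(L)\oplus H^{a,b+1}(L)$. In particular $h(L\sqcup O)=h(L)$.
* Let $L_0$ and $L_1$ be the $0$- and $1$-smoothings of one crossing of $L$. The complex of $L_1$ is a subcomplex of that of $L$, with quotient the complex of $L_0$, up to shifts. This gives the exact sequence
$$H^{a,b+1}(L_0)\longrightarrow H^{a,b}(L_1)\longrightarrow H^{a+1,b-1}(L).\tag{2}$$

We also need the version of (2) for several crossings.

**Lemma 1.** *Fix $c\ge0$ crossings of a diagram $L$. For a subset $S$ of them, let $L_S$ be obtained by $0$-smoothing those in $S$ and $1$-smoothing the other $c-|S|$. Then*
$$h(L_\emptyset)\le\max\Big\{h(L)-c,\ \max_{S\ne\emptyset}\big(h(L_S)-2|S|+2\big)\Big\}.$$

*Proof.* Filter the complex of $L$ by $|S|$. The graded pieces are sums of the complexes of the $L_S$, with $a$ raised by $c-2|S|$. The piece $S=\emptyset$ is a subcomplex. The quotient $M$ has no homology above degree $\max_{S\neq\emptyset}(h(L_S)+c-2|S|)$. If $a$ exceeds the stated maximum, both ends of the exact sequence
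$$H^{a+c-2}(M)\to H^a(L_\emptyset)\to H^{a+c}(L)$$
vanish. ∎

## 3. Diagrams on the boundary torus

Let $\Sigma$ be the boundary of a tubular neighbourhood $N$ of $K$, with Seifert longitude $\lambda$ and meridian $\mu$. For $p\ge0$ and $q\in\mathbb Z$, the cable $K(p,q)$ is the family of parallel, coherently oriented essential curves on $\Sigma$ with total class $p\lambda+q\mu$. In particular, $K(0,q)$ is an unlink of $|q|$ meridians, possibly empty.

We frame all links drawn on $\Sigma$ by the surface. The push-off of $K(p,q)$ into $N$ is homologous there to $pK$, so $w(K(p,q))=pq$. Write
$$h(p,q)=h(K(p,q))=2i_{\max}(K(p,q))-pq .$$

Let $p\ge1$. Identify $N$ with $S^1\times B^2$ using $\lambda$, and mark $p$ points on the front half of $\partial B^2$. The positive $1/p$-twist moves each point to the next along $\partial B^2$, with one of them travelling round the back. Numbering the points from the appropriate end, this is the braid $\delta=\sigma_{p-1}\cdots\sigma_1$. The cable $K(p,q)\subset\Sigma$ is the closure of $\delta^q$.

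Add a stretch of trivial braid, and let $R\subset\Sigma$ be the front half of that stretch. It is a rectangle meeting $K(p,q)$ in $p$ vertical strands. Each horizontal segment across $R$ extends to a meridian that misses $K(p,q)$ outside $R$.

Let $e_m$ be the cup–cap tangle on strands $m$ and $m+1$. The $0$-smoothing of $\sigma_m^{-1}$ is $e_m$, and its $1$-smoothing is the identity. For a word $W$ in the $\sigma_m^{-1}$ and $e_m$, let $K(p,q;W)$ be the framed link obtained by replacing the strands in $R$ by $W$. These links have planar diagrams that show $W$ in $R$ and agree elsewhere, so Section 2 applies to the crossings of $W$.

Take $W=\delta^{-1}=\sigma_1^{-1}\cdots\sigma_{p-1}^{-1}$. As an oriented link, $K(p,q;\delta^{-1})$ is $K(p,q-1)$. Its writhe is $pq-(p-1)=p(q-1)+1$. Hence
$$h\big(K(p,q;\delta^{-1})\big)=h(p,q-1)-1.\tag{3}$$
The smoothings of its $p-1$ crossings in $R$ are
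$$L_S=K\Big(p,q;\prod_{m\in S}e_m\Big),\qquad S\subseteq\{1,\dots,p-1\},$$
with the factors in increasing order. In particular $L_\emptyset=K(p,q)$.

**Lemma 2.** *If $S\ne\emptyset$, then $h(L_S)=h(p',q')$ for some integers $p',q'$ with*
$$0\le p'\le p-2,\qquad p'\equiv p\pmod 2,\qquad |p'q-pq'|\le 2|S| .$$

*Proof.* The link $L_S$ is a union of disjoint simple closed curves on $\Sigma$. The inessential ones are split $0$-framed unknots, and deleting them does not change $h$. The essential ones are parallel, so suitably oriented they form some $K(p',q')$ with $p'\ge0$. Then $[L_S]=p'\lambda+q'\mu$ in $H_1(\Sigma)$.

A meridian passing between the cup and the cap of one factor $e_m$ meets $L_S$ transversally in $p-2$ points. The algebraic intersection number is $\pm p'$, which gives the first two claims.

Now push $K(p,q)$ slightly to one side within $\Sigma$. Outside $R$ this copy misses $L_S$. Inside $R$ it crosses each cup once and each cap once, and meets nothing else. So it meets $L_S$ in $2|S|$ points. The algebraic intersection number is $\pm(p'q-pq')$, which gives the last claim. ∎

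## 4. The vanishing bound

Write $x^+=\max(x,0)$, and put
$$\tau=\tau_p(t)=\begin{cases}0,&p\text{ even},\\ 2l_+-t,&p\text{ odd}.\end{cases}$$

**Proposition 3.** *For all integers $t\ge2l_+$, $p\ge0$ and $q$,*
$$h(p,q)\le\tau+p\,(pt-q)^+ .$$

*Proof.* We induct on $p$. The case $p=0$ holds because $h(0,q)=0$. Let $p\ge1$ and put $u=pt-q$.

First suppose $q\le pf$, where $f$ is the writhe of $D$. Inserting $\delta^{q-pf}$ into the $p$-fold parallel of $D$ gives a diagram of $K(p,q)$ with $l_+p^2$ positive crossings. Thus $i_{\max}(K(p,q))\le l_+p^2$, and
$$h(p,q)\le 2l_+p^2-pq=(2l_+-t)p^2+pu\le\tau+pu^+ .$$

For $q>pf$ we induct on $q$. Lemma 1 applied to $K(p,q;\delta^{-1})$, together with (3), gives
$$h(p,q)\le\max\Big\{h(p,q-1)-p,\ \max_{S\neq\emptyset}\big(h(L_S)-2|S|+2\big)\Big\}.$$
The first term is at most $\tau+p(u+1)^+-p\le\tau+pu^+$.

For $S\ne\emptyset$, take $(p',q')$ from Lemma 2 and put $v=p't-q'$. Since $p'$ is smaller than $p$ and has the same parity, $h(L_S)\le\tau+p'v^+$. It remains to check that
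$$p'v^+\le pu^++2|S|-2 .$$
This is clear if $v\le0$. If $v\ge1$, we use $pv-p'u=p'q-pq'\le2|S|$ to get
$$p'v\le(p-2)v\le pv-2\le p'u+2|S|-2\le pu^++2|S|-2 .\qquad∎$$

**Proof of Theorem (a).** Proposition 3 gives $h(p,pt)\le\tau$. For $K(p,pt)$, the degree $a=\tau$ corresponds to
$$i=\frac{p^2t+\tau}{2}=\begin{cases}2k^2t,&p=2k,\\ 2k(k+1)t+l_+,&p=2k+1.\end{cases}\tag{4}$$
This proves the upper bounds, and (1) gives the lower bounds. Taking $D$ crossingless also proves the first assertion of (c). ∎

## 5. The top group

We prove (b) and the rest of (c) together. Assume $t>2l_+$, and assume that either $p$ is even, or $p$ is odd and $D$ is crossingless. Write $C_p=K(p,pt)$ and $s=\lceil p/2\rceil$. By (4), the group to be computed is $H^\tau(C_p)$, and we must show that its dimension is $\binom{2s}{s}$.

The link $C_0$ is empty. In the odd case $C_1$ is the $t$-framed unknot and $\tau=-t$. So
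$$H^\tau(C_0)=\mathbb Q\ \text{ in degree } b=0,\qquad H^\tau(C_1)=\mathbb Q\oplus\mathbb Q\ \text{ in degrees } b=\pm1.\tag{5}$$

For $0\le m\le p-1$ put
$$A_{p,m}=K(p,pt;\sigma_1^{-1}\cdots\sigma_m^{-1}),\qquad d(p,m)=\dim H^{\tau+m}(A_{p,m}).$$
Thus $A_{p,0}=C_p$. For $p\ge0$, also put $d(p,-1)=2\dim H^\tau(C_p)$.

**Step 1: $d(p,p-1)=0$ for $p\ge2$.** Since $t-1\ge2l_+$, Proposition 3 applies with $t-1$ in place of $t$. It gives $h(p,pt-1)\le\tau_p(t-1)\le\tau+1$. By (3), $h(A_{p,p-1})\le\tau<\tau+p-1$.

**Step 2: a recursion.** Let $1\le m\le p-1$. The $1$-smoothing of the crossing $\sigma_m^{-1}$ of $A_{p,m}$ is $A_{p,m-1}$. Call its $0$-smoothing $E_m$.

The components of $C_p$ are parallel copies of the curve $\lambda+t\mu$. Together with $R$, they lie in an annulus in $\Sigma$ with that core. The link $E_m$ is the closure, in this annulus, of $\beta e_m$, where $\beta=\sigma_1^{-1}\cdots\sigma_{m-1}^{-1}$. In particular $E_1=C_{p-2}\sqcup O$.

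For $m\ge2$, take the arc of $e_m$ that faces away from $\beta$ and slide it round the annulus to the other end of $\beta$. Strand $m+1$, which $\beta$ does not involve, now joins the two ends of $\beta$ in position $m$. This turns $\sigma_{m-1}^{-1}$ into a negative kink and leaves $\sigma_1^{-1}\cdots\sigma_{m-2}^{-1}$ on $p-2$ strands. So $E_m$ is $A_{p-2,m-2}$ with a negative kink.

In both cases $\dim H^{\tau+m-1}(E_m)=d(p-2,m-2)$. The exact sequence (2) reads
$$H^{\tau+m-1}(E_m)\to H^{\tau+m-1}(A_{p,m-1})\to H^{\tau+m}(A_{p,m}),\tag{6}$$
and therefore
$$d(p,m-1)\le d(p-2,m-2)+d(p,m).\tag{7}$$

**Step 3: the dimension.** We claim that
$$d(p,m)\le2\binom{2s-1-m}{s}\qquad(-1\le m\le p-1).$$
For $p=0,1$ this follows from (5). For $p\ge2$, induct on $p$ and, for fixed $p$, downwards on $m$. Step 1 gives the case $m=p-1$. For $1\le m\le p-1$, inequality (7) and Pascal's rule give
$$d(p,m-1)\le2\binom{2s-1-m}{s-1}+2\binom{2s-1-m}{s}=2\binom{2s-m}{s}.$$
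At $m=1$ we obtain
$$d(p,0)\le d(p-2,-1)+d(p,1)\le2\binom{2s-1}{s}=\binom{2s}{s}.\tag{8}$$
Doubling gives the remaining case $m=-1$ of the claim.

By (1), $d(p,0)\ge\binom{2s}{s}$. So equality holds throughout (8), which proves the dimension formulas in (b) and (c).

**Step 4: the quantum degrees.** Let $p\ge2$. By equality in (8), the first map of (6) is injective when $m=1$. With the gradings of (2), this is an injection
$$H^{\tau,b+1}(C_{p-2}\sqcup O)=H^{\tau,b}(C_{p-2})\oplus H^{\tau,b+2}(C_{p-2})\ \hookrightarrow\ H^{\tau,b}(C_p).$$
Hence, if $H^\tau(C_{p-2})$ is nonzero in degree $b$, then $H^\tau(C_p)$ is nonzero in degrees $b$ and $b-2$. Starting from (5), we get
$$H^{\tau,-2r}(C_{2k})\ne0\quad(0\le r\le k),\qquad H^{\tau,1-2r}(C_{2k+1})\neq0\quad(0\le r\le k+1).$$
Since $j=3i+b$, with $i$ given by (4), these are the nonvanishing statements in (b) and (c). This completes the proof of the Theorem. ∎
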